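\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}_{\partial\Omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Prescribed numbers of positive and negative peaks]{Solutions with prescribed numbers of positive and negative peaks to a semilinear Dirichlet problem in an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$\e^2\Delta v-v+f(v)=0\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,$$
where $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain and $f$ is odd and has a nondegenerate ground state. We prove that there is $c=c(\Omega,f)>0$ such that, for small $\e$, a solution with exactly $h$ positive and $k$ negative interior peaks exists whenever $\max\{h,k\}\le c\min\{h,k\}^N$. In particular, every sufficiently large number of peaks occurs in every domain. The exponent $N$ is optimal: in a convex domain such solutions exist only if $\max\{h,k\}\le C\min\{h,k\}^N$.
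\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the singularly perturbed problem
\begin{equation}\label{eq}
\left\{\begin{aligned}&\e^2\Delta v-v+f(v)=0&&\hbox{in }\Omega,\\ &v=0&&\hbox{on }\partial\Omega,\end{aligned}\right.
\end{equation}
where $\Omega$ is a bounded domain of $\R^N$, $N\ge2$, with $C^2$ boundary, and $\e>0$ is small. The model case is $f(v)=|v|^{p-2}v$ with $p>2$ subcritical. Equations of this kind come from chemotaxis and pattern formation, and a basic task is to describe the solutions that concentrate at points as $\e\to0^+$.

Ni and Wei \cite{nw} showed that the least energy solution has one peak, whose distance $\dd$ from the boundary becomes maximal. How many peaks a positive solution can have depends on the domain. Any number occurs if $\Omega$ is not contractible (Dancer and Yan \cite{dy0}, Dancer, Hillman and Pistoia \cite{dhp}), and only one if $\Omega$ is strictly convex (Dancer and Yan \cite{dy}).

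For sign-changing solutions, Noussair and Wei \cite{now} found a solution with one peak of each sign, and Bartsch and Weth \cite{bw} gave lower bounds on the number of nodal solutions. D'Aprile and Pistoia \cite{dp1} obtained $h$ positive and $k$ negative peaks in a general domain when $h+k\le6$. Longer chains of alternating peaks are known in special geometries: along an axis of symmetry or on a polygon in a ball \cite{dp1}, along a convex plane section of a symmetric domain \cite{dp2}, and in thin tubes \cite{acp}. The existence of nodal solutions with an arbitrary number of peaks is singled out as an open question in \cite{dp2}. We know of no published result that goes beyond six peaks without assumptions on $\Omega$.

Here we ask for which pairs $(h,k)$ there are solutions with $h$ positive and $k$ negative peaks. We assume:
\begin{itemize}
\item[(f1)] $f\in C^{1+\sigma}_{\rm loc}(\R)$ for some $\sigma\in(0,1]$, $f$ is odd and $f'(0)=0$;
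\item[(f2)] the equation $\Delta w-w+f(w)=0$ in $\R^N$ has a positive solution $w$, vanishing at infinity and maximal at the origin, such that the kernel of $\Delta-1+f'(w)$ in $H^2(\R^N)$ is spanned by $\partial_1w,\dots,\partial_Nw$.
\end{itemize}
These hold in the model case for every subcritical $p$ (see \cite{kw,nw}). By \cite{gnn}, $w$ is radial and decreasing, and
\begin{equation}\label{decay}
r^{\frac{N-1}2}e^{r}w(r)\to A>0,\qquad w'(r)/w(r)\to-1\qquad\hbox{as }r\to\infty.
\end{equation}

We say that solutions $v_\e$ of \eqref{eq}, with $\e\to0^+$ possibly along a sequence, form an \emph{$(h,k)$-peak family} if there are signs $s_1,\dots,s_{h+k}$, exactly $h$ of them positive, and points $P_i^\e\in\Omega$ such that $|P_i^\e-P_j^\e|$ for $i\ne j$ and $\dd(P_i^\e)$ are bounded away from zero and
\begin{equation}\label{profile}
v_\e(x)=\sum_{i=1}^{h+k}s_i\,w\Big(\frac{x-P_i^\e}{\e}\Big)+o(1)\quad\hbox{uniformly in }\overline\Omega.
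\end{equation}

\begin{theorem}\label{th1}
Assume (f1), (f2), and let $\Omega$ be any bounded $C^2$ domain. There is $c=c(\Omega,f)>0$ such that, if $h,k\ge1$ and
\begin{equation}\label{range}
\max\{h,k\}\le c\,\min\{h,k\}^N,
\end{equation}
then \eqref{eq} has an $(h,k)$-peak family defined for all sufficiently small $\e$. The remainder in \eqref{profile} is $O(e^{-\delta/\e})$ for some $\delta>0$.
\end{theorem}

Taking $|h-k|\le1$, we get nodal solutions with any sufficiently large number of peaks, in every domain and for every admissible $f$. The range \eqref{range} cannot be improved, except for the value of the constant.

\begin{theorem}\label{th2}
Assume (f1), (f2), and let $\Omega$ be a bounded convex $C^2$ domain with inradius $r_\Omega$. If \eqref{eq} has an $(h,k)$-peak family with $h,k\ge1$, then
$$\max\{h,k\}\le C_N\Big(\frac{\diam\Omega}{r_\Omega}\Big)^N\min\{h,k\}^N,$$
where $C_N$ depends only on $N$.
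\end{theorem}

Thus the result of \cite{dp1} does not extend to all pairs $(h,k)$, and in each convex domain the admissible pairs are determined up to a constant factor. Condition \eqref{range} forces $h$ and $k$ to be large. So, for a given domain, finitely many values of $h+k\ge7$ are covered neither by \cite{dp1} nor by Theorem \ref{th1}.

Let us describe the proof. A Lyapunov--Schmidt reduction leads to a function of the peaks which behaves like
$$\sum_ie^{-2\dd(P_i)/\e}-\sum_{i<j}s_is_je^{-|P_i-P_j|/\e}.$$
The boundary repels the peaks, opposite signs repel, and equal signs attract. With many peaks these forces can cancel. A negative peak at the centre of a regular hexagon of positive ones is an example (see \cite{ish} for its role in a related evolution problem). Such cancellations are an obstacle to compactness in a global min-max scheme. We use them instead to build a rigid body.

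A straight chain of peaks acts as a bar, compressed if the signs alternate and stretched if they are equal. This point of view is due to Musso, Pacard and Wei \cite{mpw} and to Ao, Musso, Pacard and Wei \cite{ampw}, who built entire solutions from balanced networks of chains. From such bars we make a long plane truss, the \emph{strut}, pinned at two points. We then attach to the same two pins several congruent struts, half of them with all stresses reversed. Their leading energies cancel exactly. The resulting \emph{frame} can therefore move and dilate at no cost, while its struts resist every weaker force.

Slightly weaker compressed chains make the frame swell until it is wedged in $\Omega$. This last step is a minimization, so no information on the contact with $\partial\Omega$ is needed. Finally, a frame with about $n$ peaks shields a region in which we can hang about $n^N$ peaks of either sign. This gives the exponent in \eqref{range}. Theorem \ref{th2} follows from a Pohozaev identity applied at every scale of the limit configuration.

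The paper is organized as follows. Section 2 contains the reduction. In Section 3 we construct the strut, and in Section 4 the whole configuration. Theorem \ref{th1} is proved in Section 5 and Theorem \ref{th2} in Section 6.

\section{The reduction process}

The scheme is standard (see \cite{gw,nw}). We give the proofs because we need exponentially small relative errors, for the gradient as well as for the energy.

All the solutions we meet are bounded by $w(0)+o(1)$. After changing $f$ for $|t|\ge w(0)+1$ and decreasing $\sigma$, we may assume that $f'$ is bounded, that $|f'(a)-f'(b)|\le C|a-b|^\sigma$ on $\R$, and that $2+\sigma$ is subcritical. Put $\Omega_\e=\Omega/\e$, $F(t)=\int_0^tf$, and
$$J(u)=\frac12\|u\|^2-\int_{\R^N}F(u),$$
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H^1(\R^N)\supset H^1_0(\Omega_\e)$. Then $J$ is $C^2$ and $J''$ is H\"older continuous. Critical points $u$ of $J$ on $H^1_0(\Omega_\e)$ give solutions $u(x/\e)$ of \eqref{eq}.

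Let $G$ be the fundamental solution of $1-\Delta$. Since $w=G*f(w)$, dominated convergence gives $w/G\to c_w:=\int f(w)e^{x_1}$ at infinity, so $c_w>0$. By \eqref{decay} and the equation, $w^{(j)}/w\to(-1)^j$ for $j\le3$. Hence the interaction function $\Psi(r)=\int f(w(x))\,w(x-re_1)\,dx$ satisfies
\begin{equation}\label{Psi}
\Psi^{(j)}(r)/w(r)\to(-1)^jc_w\quad\hbox{as }r\to\infty,\qquad j=0,\dots,3.
\end{equation}

Fix the signs $s_i$. Let $d(x)=\dist(x,\R^N\setminus\Omega_\e)$. For $\bxi=(\xi_i)\in\Omega_\e^{h+k}$ set
$$d_i=d(\xi_i),\quad d_*=\min_id_i,\quad m=\min_{i\ne j}\{|\xi_i-\xi_j|,\,2d_*\},\quad D(x)=\min_i|x-\xi_i|.$$
For fixed $\mu>0$ we work in $\Lambda_\mu=\{\bxi:m>\mu/\e\}$. We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le C\e^{-C}b$ with $C$ independent of $\e$ and $\bxi$. Put
$$w_i=w(\cdot-\xi_i),\qquad U=\sum_is_iw_i,\qquad q=\sum_is_if(w_i).$$
Let $V$ be the orthogonal projection of $U$ onto $H^1_0(\Omega_\e)$, and let $\psi=U-V$.

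\begin{lemma}\label{barrier}
If $\Delta\zeta=\zeta$ in $\Omega_\e$ and $|\zeta|\le Ce^{-D}$ on $\partial\Omega_\e$, then
$$\zeta(x)\lesssim\max_{y\in\partial\Omega_\e}e^{-|x-y|-D(y)}\le\min\{e^{-D(x)},e^{-d_*-d(x)}\}.$$
The same bound holds for $\nabla\zeta(x)$ if $d(x)\ge1$.
\end{lemma}

\begin{proof}
Cover $\partial\Omega_\e$ by $O(\e^{-N})$ unit balls with centres $y\in\partial\Omega_\e$. Each $e^{-|x-y|}$ is a supersolution, so $|\zeta|\le C\sum_ye^{-D(y)}e^{-|x-y|}$. Interior estimates give the last assertion.
\end{proof}

The lemma applies to $\psi$ and to its derivatives with respect to $\bxi$.

\begin{proposition}\label{red}
For small $\e$ there is $M_\e\in C^1(\Lambda_\mu)$ with the following properties. Each critical point of $M_\e$ gives a critical point $u$ of $J|_{H^1_0(\Omega_\e)}$ with $\|u-U\|_{L^\infty}\lesssim e^{-m/2}$. Moreover, with $\mathcal I=-\sum_{i<j}s_is_j\Psi(|\xi_i-\xi_j|)$,
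\begin{align}
M_\e&=\mathcal I+W+\tO\big(e^{-(1+\sigma/2)m}\big),\label{en}\\
\nabla_{\xi_i}M_\e&=\nabla_{\xi_i}\mathcal I+\tO\big(e^{-d_*-d_i}+e^{-(1+\sigma/2)m}\big),\label{gr}
\end{align}
where $W>0$ and $e^{-2d_*}\lesssim W\lesssim e^{-2d_*}$.
\end{proposition}

\begin{proof}
Below, the region $\{D\ge C/\e\}$ contributes negligibly to the integrals if $C$ is large. Its complement has volume $O(\e^{-N})$, so pointwise bounds suffice.

\emph{Step 1: the correction.} Let $D_2(x)$ be the distance from $x$ to the second nearest $\xi_j$. Then $D_2\ge m/2$ and $D+D_2\ge m$. Also $D+d\ge d_*$. By Lemma \ref{barrier}, on $\R^N$,
\begin{equation}\label{pt}
\begin{gathered}
|f(U)-q|\le Ce^{-\sigma D-D_2}\le Ce^{-(1+\sigma)m/2},\\
(|U|+|\psi|)^\sigma\psi\lesssim e^{-(1+\sigma)m/2},\qquad\psi\lesssim e^{-m/2}.
\end{gathered}
\end{equation}
Since $J'(V)[v]=\int(q-f(V))v$ on $H^1_0(\Omega_\e)$, we get $\|J'(V)\|\lesssim e^{-(1+\sigma)m/2}$.

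Let $Z_a$ be the derivatives of $V$ with respect to the coordinates of $\bxi$. On their orthogonal complement in $H^1_0(\Omega_\e)$, the projection of $J''(V)$ has a uniformly bounded inverse. Otherwise, since $J''(V)Z_a\to0$, there would be unit vectors $\phi\perp Z_a$ with $J''(V)\phi\to0$. By (f2) the weak limits of $\phi(\cdot+\xi_i)$ would vanish. Then $\int f'(V)\phi^2\to0$, a contradiction.

The contraction principle and the implicit function theorem now give a $C^1$ map $\bxi\mapsto\phi\perp Z_a$ such that $u=V+\phi$ satisfies
\begin{equation}\label{phi}
J'(u)=\sum_ac_a\langle Z_a,\cdot\rangle\ \hbox{ on }H^1_0(\Omega_\e),\qquad\|\phi\|+\sum_a|c_a|\lesssim e^{-(1+\sigma)m/2}.
\end{equation}
Define $M_\e=J(u)-(h+k)J(w)$. Differentiating $\langle Z_a,\phi\rangle=0$ gives $\langle Z_a,\nabla_{\bxi}\phi\rangle=O(\|\phi\|)$. So the matrix $\langle Z_a,\nabla_{\bxi}u\rangle$ is close to a positive multiple of the identity, and $\nabla M_\e=0$ forces all $c_a=0$. In that case $|\Delta\phi|\le C|\phi|+\tO(e^{-m/2})$, and local elliptic estimates give the $L^\infty$ bound.

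\emph{Step 2: the energy.} By \eqref{phi}, $J(u)=J(V)+\tO(e^{-(1+\sigma)m})$. Expanding $J(U-\psi)$ and using $\langle U,\psi\rangle=\int q\psi$ and \eqref{pt}, we find
$$J(V)=J(U)+\tfrac12\|\psi\|^2+\tO(e^{-(1+\sigma/2)m}).$$
Taylor's formula around the term of the nearest peak gives
$$\Big|F(U)-\sum_iF(w_i)-\sum_{i\ne j}s_is_jf(w_i)w_j\Big|\le C\big(e^{-\sigma D-2D_2}+e^{-D-(1+\sigma)D_2}\big).$$
The right-hand side is $O(e^{-(1+\sigma/2)m})$. As $\langle w_i,w_j\rangle=\int f(w_i)w_j=\Psi(|\xi_i-\xi_j|)$, we obtain \eqref{en} with $W=\frac12\|\psi\|^2$.

Comparing $V$ with $\min\{d,1\}U$ gives $W\lesssim e^{-2d_*}$. For the lower bound, take $i$ and $y\in\partial\Omega_\e$ with $|y-\xi_i|=d_*$. The only point of $\Omega_\e$ with $d(x)\geq|x-y|=d_*$ is the one on the inner normal at $y$. So, by compactness, $|y-\xi_j|\ge d_*+c/\e$ for $j\ne i$. On the exterior unit ball tangent at $y$ we then have $|\psi|=|U|\ge w_i/2$, and the bound follows.

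\emph{Step 3: the gradient.} Fix $i$ and a unit vector $e$, and write $\partial=e\cdot\nabla_x$, $\partial_i=e\cdot\nabla_{\xi_i}$. Let $\chi$ be a cut-off function equal to $1$ on $B(\xi_i,\frac m2-2)$ and supported in $B(\xi_i,\frac m2-1)$. We have $\|\partial_iV+\chi\partial V\|_{L^2}\lesssim e^{-m/2}$, and $|\langle Z_a,v\rangle|\le C\|v\|_{L^2}$ for $v\in H^1_0(\Omega_\e)$. Hence \eqref{phi} gives
$$\partial_iM_\e=J'(u)[\partial_iu]=-\mathcal P(u)+\tO(e^{-(1+\sigma/2)m}),$$
where
$$\mathcal P(v):=J'(v)[\chi\partial v]=\int\Big[\partial v\,\nabla v\cdot\nabla\chi-\Big(\frac{|\nabla v|^2+v^2}2-F(v)\Big)\partial\chi\Big].$$
On the shell where $\nabla\chi\ne0$, the $H^1$ norms of $U$ and $\psi$ are $\tO(e^{-m/2})$ and $\tO(e^{-d_*-d_i+m/2})$. Therefore
$$\mathcal P(u)=\mathcal P(U)+\tO(e^{-d_*-d_i}+e^{-(1+\sigma/2)m}).$$
Let $U_i=U-s_iw_i$. On the support of $\chi$ we have $D\le m/2$, $|U_i|+|\nabla U_i|\le Ce^{-(m-D)}$ and $q-f(U)=-f'(w_i)U_i+O(e^{-(1+\sigma)(m-D)})$. Up to $\tO(e^{-(1+\sigma/2)m})$ it follows that
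$$\mathcal P(U)=\int(q-f(U))\chi\,\partial U=-s_i\int_{\R^N}U_i\,\partial(f(w_i))=-\partial_i\mathcal I.$$
This proves \eqref{gr}.
\end{proof}

\section{Linkages and the strut}

A \emph{linkage} consists of finitely many points $p_i\in\R^N$, some of them \emph{pinned}, a set of \emph{links} $e=\{i,j\}$ with $|p_i-p_j|=1$, and \emph{stresses} $a_e\ne0$. A \emph{displacement} is a family of vectors $y=(y_i)$ vanishing at the pinned points. We put
$$\delta_ey=y_i-y_j,\qquad R_ey=\delta_ep\cdot\delta_ey,\qquad Q(y)=\sum_ea_e|\delta_ey|^2.$$
The linkage is \emph{regular} on a space $Y$ of displacements if
\begin{itemize}
\item[(R1)] $R(Y)=\{(t_e):\sum a_et_e=0\}$, and $\sum a_e\ne0$;
\item[(R2)] $Q$ is nondegenerate on $Y_0=Y\cap\ker R$.
\end{itemize}
Condition (R2) is an indefinite version of the prestress condition of rigidity theory \cite{cw}. A straight chain with pinned ends and $a_e\equiv1$, or $a_e\equiv-1$, is regular on the space of all displacements. The \emph{energy} of a linkage is
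$$E(x)=\sum_e\sgn(a_e)\Psi(|\delta_ex|).$$

\begin{lemma}\label{link}
Consider a linkage which is regular on $Y$, and let $\ell\to\infty$.
\begin{itemize}
\item[(i)] There is $y_\ell\in Y$, bounded and $C^1$ in $\ell$, such that $x=\ell p+y_\ell$ satisfies, for some $\Lambda=\Lambda(\ell)>0$,
\begin{equation}\label{crit}
E'(x)|_Y=0,\qquad\Psi(|\delta_ex|)=\Lambda(|a_e|+o(1))\ \hbox{ for all }e.
\end{equation}
\item[(ii)] There is a fixed splitting $Y=Y^+\oplus Y^-$ such that, if $x-\ell p$ is bounded and $x$ satisfies \eqref{crit}, then for $y=y^++y^-\in Y$ with $|y|=O(\ell^{-2})$,
$$E'(x+y)[y^+-y^-]\ge c\,\ell^{-1}\Psi(\ell)|y|^2,\qquad|E(x+y)-E(x)|\le C\Psi(\ell)|y|^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $Y=Y_0\oplus Y_1$. The form $Q_1(y)=\sum a_e(R_ey)^2$ is nondegenerate on $Y_1$. Indeed, if $y$ is in its kernel, (R1) shows first that $R_ey$ does not depend on $e$, and then that it vanishes.

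(i) For $x=\ell p+y$ we have $|\delta_ex|=\ell+R_ey+O(1/\ell)$ and
$$E'(x)[\zeta]=\sum_e\sgn(a_e)\Psi'(|\delta_ex|)\frac{\ell R_e\zeta+\delta_ey\cdot\delta_e\zeta}{|\delta_ex|}.$$
Divide by $\Psi'(\ell)$ if $\zeta\in Y_1$, and by $\Psi'(\ell)/\ell$ if $\zeta\in Y_0$. By \eqref{Psi}, the equations $E'(x)|_Y=0$ converge in $C^1_{\rm loc}(Y)$ to
\begin{align*}
&\textstyle\sum_e\sgn(a_e)e^{-R_ey}R_e\zeta=0&&(\zeta\in Y_1),\\
&\textstyle\sum_e\sgn(a_e)e^{-R_ey}\,\delta_ey\cdot\delta_e\zeta=0&&(\zeta\in Y_0).
\end{align*}
The first line says that $e^{-R_ey}=\lambda|a_e|$ for some $\lambda>0$. By (R1), $\lambda$ is fixed by $\sum a_e\log(\lambda|a_e|)=0$, and this determines the $Y_1$ component of $y$. The second line then reads $Q(y,\cdot)|_{Y_0}=0$ and determines the $Y_0$ component. The Jacobian is block triangular, with diagonal blocks $-\lambda Q_1$ and $\lambda Q|_{Y_0}$. So this zero is nondegenerate, and it persists for large $\ell$.

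(ii) Write $y=y_1+\sqrt\ell\,y_0$ with $y_j\in Y_j$. We have $\delta_ex/|\delta_ex|=\delta_ep+O(1/\ell)$. The Hessian of $\Psi(|\cdot|)$ has radial eigenvalue $\Psi''(r)$ and tangential eigenvalue $\Psi'(r)/r$. Hence, in the variables $(y_1,y_0)$,
$$\Lambda^{-1}E''(x)[y,y]\to Q_1(y_1)-Q(y_0).$$
Split each of $Y_1$ and $Y_0$ into a positive and a negative subspace, orthogonal for this nondegenerate limit form. This defines $Y^\pm$, and $E''(x)[y,y^+-y^-]\ge c\Lambda|y|^2/\ell$. Since $\Lambda$ is comparable to $\Psi(\ell)$ and the second and third derivatives of $E$ are $O(\Psi(\ell))$ near $x$, the claims follow.
\end{proof}

We now define the strut. Fix angles $\alpha_1,\dots,\alpha_4\in(0,\pi/3)$ with sum $\pi$, such that $\alpha_1,\alpha_4>\pi/4$ and all $\cos\frac{\alpha_i}2$, $\sin\frac{\alpha_i}2$ are rational. This is possible because the rational points form a dense subgroup of the circle. Put $\alpha_{i+4}=\alpha_i$.

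For a positive integer $t$, let $A_1\dots A_8$ be the centrally symmetric convex octagon in the $(x_1,x_2)$-plane with exterior angle $\alpha_i$ at $A_i$, whose bottom side $A_8A_1$ and top side $A_4A_5$ are horizontal of length $t$, and whose other sides have length $N$. Indices are taken modulo $8$. Let $L_i$, $\tau_i$, $\nu_i$ be the length, unit tangent and outer normal of $A_iA_{i+1}$. Define $b_i$ by $b_i\cdot\nu_{i-1}=b_i\cdot\nu_i=1$, and let $A_i'=A_i+b_i$. Then $|b_i|=1/\cos\frac{\alpha_i}2$ and
\begin{equation}\label{oct}
\begin{gathered}
\tau_i-\tau_{i-1}+b_i\sin\alpha_i=0,\\
b_{i+1}-b_i=l_i\tau_i,\qquad l_i:=\tan\tfrac{\alpha_i}2+\tan\tfrac{\alpha_{i+1}}2.
\end{gathered}
\end{equation}
The outer octagon $A_1'\dots A_8'$ has sides of length $L_i'=L_i+l_i$.

Give stress $1$ to the inner sides, $-1$ to the outer sides, and $2\sin\frac{\alpha_i}2$ to the spoke $A_iA_i'$. By \eqref{oct}, every vertex is in equilibrium. The \emph{strut} is this framework with the side $A_8'A_1'$ removed and its two ends pinned. We put the pins at $\pm\frac{t'}2e_1$, where $t'=L_8'$. The rest of the strut lies in $\{x_2>0\}$. Its three horizontal edges are at heights $1$, $H$ and $H+1$, where $H>N$ does not depend on $t$.

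All the lengths are rational. Fix $n_0$ such that $n_0$ times each of them is an even integer. For a multiple $n$ of $n_0$, divide every edge into links of length $1/n$, each carrying the stress of its edge, and dilate by $n$. We obtain a linkage. Let $Y$ be the space of displacements whose value at $A_1$ lies in the plane of the strut. This excludes the rotations about the line of the pins.

\begin{lemma}\label{strut}
This linkage is regular on $Y$.
\end{lemma}

\begin{proof}
The annihilator of $R(Y)$ consists of the stresses in equilibrium at the points which are not pinned. Such a stress is constant on each edge. At a free vertex three pairwise nonparallel edges meet, so one of the three values determines the other two. The free vertices form a connected graph, and every edge has a free end. So the annihilator is spanned by $(a_e)$. The spokes have $\sum(\hbox{stress})\times(\hbox{length})=\sum l_i$, whence
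$$\textstyle\sum_ea_e=n\big(\sum L_i+\sum l_i-\sum L_i'+t'\big)=nt'\ne0.$$
This proves (R1).

On each edge, write $y\in Y_0$ as the affine interpolation of its end values plus a transversal remainder. Then $Q$ is the direct sum of definite forms in the remainders and of $Q_*/n$, where
$$Q_*(y)=\sum_{\rm edges}\frac{\hbox{stress}}{\hbox{length}}\,|\delta y|^2.$$
Here $y$ ranges over the displacements of the vertices which come from $Y$ and preserve the lengths of the edges to first order. We may restore the removed side in this sum, since $\delta y=0$ on it. The plane and normal components of $y$ decouple.

\emph{Plane displacements.} Each edge undergoes an infinitesimal rotation. Let $\lambda_i$, $\lambda_i'$, $\mu_i$ be the angular velocities of the inner sides, outer sides and spokes, with $\lambda_8'=0$. Going around the trapezoid $A_iA_{i+1}A_{i+1}'A_i'$ gives
$$(\lambda_i'L_i'-\lambda_iL_i)\tau_i=\mu_{i+1}b_{i+1}-\mu_ib_i.$$
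The $\nu_i$ component shows that all $\mu_i$ have one value $\bar\mu$. Then $\lambda_i'L_i'=\lambda_iL_i+\bar\mu l_i$, and
$$Q_*(y)=\sum_i\big(L_i\lambda_i^2+l_i\bar\mu^2-L_i'\lambda_i'^2\big)=\sum_i\frac{L_il_i}{L_i'}(\lambda_i-\bar\mu)^2.$$
If this vanishes, all the angular velocities equal $\lambda_8'=0$, so $y=0$. Thus $Q_*$ is positive definite on plane displacements.

\emph{Normal displacements.} Each normal component is a function $\phi$ on the sixteen vertices, vanishing at the pins and at $A_1$. These functions form a complement of the affine functions. By equilibrium, the affine functions lie in the kernel of $Q_*$. So it suffices to show that every $\phi$ in the kernel of $Q_*$, on the space of all functions, is affine.

Let $u_i$, $u_i'$ be the slopes of $\phi$ along the inner and outer sides, and let $c_i=\phi(A_i')-\phi(A_i)$. The kernel equations are
$$u_i-u_{i-1}+c_i\sin\alpha_i=0=u_i'-u_{i-1}'+c_i\sin\alpha_i.$$
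Hence $u_i'-u_i=\lambda$ does not depend on $i$. Define $v_i\in\R^2$ by $v_i\cdot\tau_{i-1}=u_{i-1}$ and $v_i\cdot\tau_i=u_i$. Then $v_{i+1}-v_i$ is parallel to $\nu_i$, and $v_i\cdot b_i=c_i$ by \eqref{oct}. Computing $c_{i+1}-c_i$ in two ways, we get
$$l_iu_i+\lambda L_i'=c_{i+1}-c_i=l_iu_i+(v_{i+1}-v_i)\cdot\nu_i.$$
So $v_{i+1}-v_i=\lambda L_i'\nu_i$. If $A_0$ is a point inside the inner octagon, summation by parts gives
$$0=\sum_iL_iu_i=\sum_iv_i\cdot(A_{i+1}-A_i)=-\lambda\sum_iL_i'\,\nu_i\cdot(A_{i+1}-A_0).$$
The last sum is positive. Thus $\lambda=0$, the $v_i$ coincide, and $\phi$ is affine.
\end{proof}

\section{The configuration of the peaks}

In this section we build a model configuration in $\R^N$. It depends on two large integers, $t$ and a multiple $n$ of $n_0$.

\subsection*{The frame}
Let $\mathcal J=\{\pm2,\dots,\pm N\}$ and $e_{-j}=-e_j$. For $\iota\in\mathcal J$, let $S_\iota$ be the image of the strut under $(x_1,x_2)\mapsto x_1e_1+x_2e_\iota$, with its stresses multiplied by $\sgn\iota$. The $S_\iota$ meet only at the two pins. Their union is the \emph{frame}.

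We put a peak at each subdivision point. All the vertices are positive. The signs alternate along the edges with positive stress and are positive along the other edges. This is consistent because each edge has an even number of links. Thus $-s_is_j$ is the sign of the stress on each link. The inner octagons of $S_2,\dots,S_N$ carry alternating signs.

Two edges of the frame with a common vertex form an angle larger than $\pi/3$. Within one strut the angles are $\pi-\alpha_i$ and $\frac\pi2\pm\frac{\alpha_i}2$. The edges at a pin form angles $\beta\in(\frac\pi4,\frac{3\pi}4)$ with $e_1$, by the choice of $\alpha_1$ and $\alpha_4$. So for edges of different struts the cosine is at most $\cos\beta\cos\beta'<\frac12$. Fix a lower bound $\vartheta_0\in(\frac\pi3,\frac\pi2)$ for all these angles, and define $\eta_0,\eta>0$ by
\begin{equation}\label{eta}
1+2\eta_0=2\sin\tfrac{\vartheta_0}2,\qquad(3N+1)\eta=\min\{\eta_0,\sigma/2\}.
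\end{equation}
These numbers do not depend on $t$ or $n$.

\subsection*{The auxiliary segments}
We add four kinds of segments. Each has a \emph{generation} $g\le3N$; the edges of the frame have generation $0$. They all lie in a slab $\{|x_1|\le T\}$, with $T$ depending only on $N$. We take $t$ so large that in $\{|x_1|\le T+4\}$ the frame consists only of its horizontal edges, through the points $e_\iota$, $He_\iota$ and $(H+1)e_\iota$.

\emph{Ties and rails.} For $2\le j\le N$ and $\beta=(\beta_2,\dots,\beta_j)\in\{1,H\}^{j-1}$, put
$$\zeta_\beta=\frac1{j-1}\sum_{i=2}^j\beta_ie_i.$$
For $j=2$, let $\Gamma_\beta$ be the horizontal edge of $S_2$ through $\zeta_\beta$. For $j\ge3$, let $\beta^-=(\beta_2,\dots,\beta_{j-1})$, and note that $\zeta_\beta$ is an interior point of $[\zeta_{\beta^-},\beta_je_j]$. We add the two \emph{ties} and the \emph{rail}
$$\pm T_\beta e_1+[\zeta_{\beta^-},\beta_je_j]\quad(g=2j-4),\qquad\Gamma_\beta=\zeta_\beta+[-T_\beta,T_\beta]e_1\quad(g=2j-3).$$
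Here the $T_\beta\ge2$ are distinct integers which decrease as $j$ increases.

The interior of a tie meets no rail other than $\Gamma_\beta$. Indeed, suppose that $(1-\lambda)\zeta_{\beta^-}+\lambda\beta_je_j=\zeta_{\beta'}$ with $0<\lambda<1$. Then $\beta'$ has the same length as $\beta$, and $(j-2)\beta_i'/\beta_i+\beta_j'/\beta_j=j-1$ for each $i<j$. Since $H>N$, no ratio can exceed $1$. So all the ratios equal $1$.

\emph{Springs} ($g=1$). These are translates along $e_1$ of $[e_2,He_2]$ and of the segments $[e_\iota,e_{\iota'}]$ with $|\iota|\ne|\iota'|$. We put them in distinct hyperplanes $x_1=\hbox{const}\ge2$, beyond all the rails.

\emph{Threads.} The $\zeta_\beta$ with $j=N$ are the vertices of the cube $I^{N-1}$, where $I=[\frac1{N-1},\frac H{N-1}]$. Let $\mathcal G\subset I$ be a maximal grid of step $20N/n$ whose distance from $\partial I$ is at least $20N/n$. For each $x_1\in\frac{20N}n\mathbb Z\cap[-1,1]$ and each $j=2,\dots,N$, the \emph{threads} of generation $2N+j$ are the segments given by
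$$x_j\in I,\qquad x_i\in\mathcal G\ \hbox{ for }2\le i<j,\qquad x_i\in\partial I\ \hbox{ for }i>j.$$
Those with $j=2$ end on the $\Gamma_\beta$. The others end on threads of the preceding generation. A thread is called positive if $x_1>0$ and negative otherwise.

For large $n$ the construction has the following two properties.
\begin{itemize}
\item[(G1)] Each auxiliary segment ends at right angles on two segments of lower generation, its \emph{supports}, at distance at least $20N/n$ from their ends.
\item[(G2)] Two segments are at distance at least $20N/n$, unless one supports the other or they are edges of the frame with a common vertex.
\end{itemize}

\subsection*{The auxiliary chains}
We keep all the springs, ties and rails, and some of the threads together with their supports. In order of generation, we replace each segment by a straight chain of equally spaced peaks. Its two ends are existing peaks, chosen on the chains of its supports as close as possible to the ends of the segment. For a thread we require these peaks to have the sign of the thread. The links of a chain of generation $g$ have length
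\begin{equation}\label{window}
(1+g\eta+\eta')/n\quad\hbox{with }|\eta'|\le\eta/10.
\end{equation}
On springs, ties and rails the signs alternate. There we choose the number of links with the appropriate parity and with $\eta'=O(1/n)$. On a thread all the peaks have the sign of the thread, and we leave the number of links free within \eqref{window}.

All the links are shorter than $2/n$. By induction, a chain of generation $g$ stays within $2g/n\le6N/n$ of its segment. Also, each chain lies in one closed orthant of the variables $x_2,\dots,x_N$. We call the new peaks \emph{auxiliary}. They satisfy
\begin{equation}\label{inside}
|x_1|\le T+1,\qquad|x_2|+\dots+|x_N|\le H.
\end{equation}

\begin{proposition}\label{conf}
Given a large $t$ and any $n_1$, there is $c>0$ with the following property. If $h,k\ge1$ satisfy \eqref{range}, then for some $n\ge n_1$ the construction can be carried out with exactly $h$ positive and $k$ negative peaks. Two peaks which are not joined by a link are at distance at least $(1+2\eta_0)/n$.
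\end{proposition}

\begin{proof}
By (G2), two chains are at distance at least $8N/n$ unless they share a peak. If they share one, they leave it at angles at least $\vartheta_0$, by (G1) and for $n$ large. Points at distances $a,b\ge1/n$ from the shared peak on the two chains are then at distance at least $2\sqrt{ab}\sin\frac{\vartheta_0}2$. On a single chain the bound is clear. This proves the last assertion.

Apart from the threads, there are at most $C_0n$ peaks. There are at least $c_1n^{N-1}$ threads of each sign. By \eqref{window}, the number of new peaks on a thread can be any integer in an interval of length at least $c_1n$ contained in $[c_1n,C_1n]$. This interval can be taken independent of the earlier choices.

List the threads of one sign in order of generation and keep the first $\nu$. The possible totals fill an interval of integers. The intervals for $\nu$ and $\nu+1$ overlap as soon as $\nu\ge C_1/c_1$. So, for large $n$, the threads of each sign can supply any number of peaks between $C_2n$ and $c_2n^N$.

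Let $n$ be the largest multiple of $n_0$ with $(C_0+C_2)n\le\min\{h,k\}$. Condition \eqref{range} gives $\min\{h,k\}^{N-1}\ge1/c$. So if $c$ is small, then $n$ is as large as we wish and $\max\{h,k\}\le c_2n^N$. The missing peaks of both signs can then be supplied by threads.
\end{proof}

\section{A min-max problem}

We shall use the following form of Wa\.zewski's principle \cite{waz}.

\begin{lemma}\label{top}
Let $K$ be a compact subset of a manifold and let $z_0\in K$. Let $B=B^+\times B^-$ be a product of closed unit balls in Euclidean spaces, and let $\Phi(z,y^+,y^-)$ be $C^1$ near $K\times B$. Assume that
\begin{itemize}
\item[(i)] at each point of $K\times\partial B$ there is a vector $v=(v^+,v^-)$ such that $\partial_y\Phi[v]<0$, with $v^+\cdot y^+<0$ if $|y^+|=1$ and $v^-\cdot y^->0$ if $|y^-|=1$;
\item[(ii)] $b:=\max_{\{z_0\}\times B}\Phi<\min_{\partial K\times B}\Phi$.
\end{itemize}
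Then $\Phi$ has a critical point in $K\times B$.
\end{lemma}

\begin{proof}
Suppose not. The compact set $\mathcal A=(K\times B)\cap\{\Phi\le b\}$ does not meet $\partial K\times B$. The inequalities in (i) are open and convex in $v$. A partition of unity therefore gives a smooth vector field near $\mathcal A$ along which $\Phi$ strictly decreases, and which satisfies the last two inequalities of (i) on $\mathcal A$. A trajectory starting in $\mathcal A$ stays in $\mathcal A$ until it reaches $\{|y^-|=1\}$. This happens in finite time, and transversally. The $y^-$ component of the exit point of the trajectory from $(z_0,0,y^-)$ thus defines a retraction of $B^-$ onto its boundary, which is impossible.
\end{proof}

\subsection*{Placing the configuration in $\Omega$}
Let $z=(X,\kappa,\theta_1,(\theta_\iota)_{\iota\in\mathcal J})$, where $X\in\R^N$, $\kappa>0$, and the $\theta$'s are unit vectors with $\theta_\iota\perp\theta_1$ for $\iota\in\mathcal J$. Put
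$$\Theta_z(x)=X+\kappa\Big(x_1\theta_1+\sum_{j\ge2}\big(x_j^+\theta_j+x_j^-\theta_{-j}\big)\Big),\qquad\rho=\frac\kappa n,$$
where $x_j^\pm=\max\{\pm x_j,0\}$. The map $\Theta_z$ is a similarity on each strut and is affine on each chain. Define
$$\omega(z)=\min_{O\in O(N)}\ \max_{\iota\in\{1\}\cup\mathcal J}|\theta_\iota-Oe_\iota|.$$
For a minimizing $O$, the map $\Theta_z-\kappa O$ has Lipschitz constant at most $C_N\kappa\,\omega(z)$. We fix $\omega_0>0$, small in terms of $N$, $H$, $T$ and $\eta$ only, with $C_N\omega_0\le\eta/100$.

\begin{lemma}\label{jam}
There is $\gamma_0>0$ such that, if $\omega(z)=\omega_0$, then $|\theta_\iota-\theta_{\iota'}|\le\sqrt2(1-\gamma_0)$ for some $\iota,\iota'\in\mathcal J$ with $|\iota|\ne|\iota'|$.
\end{lemma}

\begin{proof}
If $N=2$, then $\omega\le\omega_0$ implies $\omega=0$ and there is nothing to prove. In general, by compactness, it suffices to show that $\omega=0$ if $\omega\le\omega_0$ and $\theta_\iota\cdot\theta_{\iota'}\le0$ for all such pairs. Write $\theta_{\pm j}=u_j\pm v_j$. Then $u_j\perp v_j$, $|u_j|\le\omega_0$, and the $v_j$ form an almost orthonormal basis of $\theta_1^\perp$. For $i\ne j$, averaging the hypothesis gives $u_i\cdot(u_j\pm v_j)\le0$, so $|u_i\cdot v_j|\le\omega_0|u_i|$. Hence $u_i=0$. Then $\pm v_i\cdot v_j\le0$, and the $v_j$ are orthonormal.
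\end{proof}

Let $\gamma=\min\{\gamma_0/4,\eta/100\}$. Let $L_\Omega$ be the supremum of the lengths of the segments contained in $\Omega$, and fix a closed segment $\Sigma\subset\Omega$ of length at least $(1-\gamma)L_\Omega$. Choose $z_0$ with $\omega(z_0)=0$ such that $\Theta_{z_0}$ maps the pins to the ends of $\Sigma$. Its scale is $\kappa_0=|\Sigma|/t'$, and we put $\rho_0=\kappa_0/n$.

Let $K$ be the set of all $z$ such that $\kappa\ge(1-\gamma)\kappa_0$, $\omega(z)\le\omega_0$, and
\begin{equation}\label{K}
\Theta_z(p)\in\Omega,\quad2\dd(\Theta_z(p))\ge(1+0.9\eta)\rho\quad\hbox{for all peaks $p$ of the frame}.
\end{equation}
The image under $\Theta_z$ of the configuration has links of various lengths. Let $\varphi(z)$ be the minimum of the lengths of the links of its springs and of twice the distances of its peaks from $\partial\Omega$.

\begin{lemma}\label{wedge}
If $t$ is large, and then $n$ is large, the following hold.
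\begin{itemize}
\item[(i)] $K$ is compact and contains $z_0$.
\item[(ii)] For $z\in K$, the images of the auxiliary peaks lie in $\Omega$ at distance at least $4\rho$ from $\partial\Omega$.
\item[(iii)] $\max_{\partial K}\varphi<\varphi(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At $z_0$ all the peaks are within $C\kappa_0\le CL_\Omega/t$ of $\Sigma$. For large $t$ and $n$ they lie in $\Omega$ at distance at least $4\rho_0$ from $\partial\Omega$. So $z_0\in K$. For $z\in K$, the open balls of radius $(1+0.9\eta)\rho/2$ around the peaks cover the image of the edge $A_8A_1$ of $S_2$. This segment therefore lies in $\Omega$. For large $t$ we get
\begin{equation}\label{kappa}
\kappa\le L_\Omega/t\le(1+2\gamma)\kappa_0.
\end{equation}
In particular $K$ is compact.

(ii) Let $p$ be an auxiliary peak. Consider the peaks of the frame nearest to the points $\pm(T+3)e_1+(H+1)e_\iota$. By \eqref{inside}, their convex hull contains $B(p,1/N)$. As $\omega_0$ is small, for each unit vector $\nu$ one of them, say $p'$, satisfies
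$$(\Theta_z(p')-\Theta_z(p))\cdot\nu\ge\frac\kappa{2N},\qquad|\Theta_z(p')-\Theta_z(p)|\le C\kappa.$$
Since $\partial\Omega$ is $C^2$, there is $r_1>0$ such that for each $y\notin\Omega$ some ball $B(y+r_1\nu,r_1)$, $|\nu|=1$, is disjoint from $\Omega$. If such a $y$ were within $\kappa/4N$ of $\Theta_z(p)$, we would have
$$|\Theta_z(p')-y-r_1\nu|^2\le r_1^2-\frac{r_1\kappa}{2N}+C\kappa^2<r_1^2$$
for large $t$, by \eqref{kappa}. This contradicts \eqref{K}. So $B(\Theta_z(p),\kappa/4N)\subset\Omega$, and (ii) holds for $n\ge16N$.

(iii) The links of the spring $[e_2,He_2]$ and of the spring $[e_\iota,e_{\iota'}]$ have lengths
$$\big(1+\eta+O(1/n)\big)\rho\qquad\hbox{and}\qquad\big((1+\eta)|\theta_\iota-\theta_{\iota'}|/\sqrt2+O(1/n)\big)\rho.$$
So $\varphi(z_0)=(1+\eta+O(1/n))\rho_0$. On $\partial K$, one of the inequalities defining $K$ is an equality. According to the case, \eqref{kappa} and Lemma \ref{jam} bound $\varphi/\rho_0$, up to $O(1/n)$, by
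$$(1-\gamma)(1+\eta),\qquad(1+2\gamma)(1-\gamma_0)(1+\eta),\qquad(1+2\gamma)(1+0.9\eta).$$
Each of these is at most $(1-\gamma)(1+\eta)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
Fix $t$ and a lower bound $n_1$ for $n$ as in Lemma \ref{wedge}. Proposition \ref{conf} gives the constant $c$ and, for $(h,k)$ satisfying \eqref{range}, a configuration with these numbers of peaks. From now on only $\e$ varies, and $\ell=\rho/\e$.

\emph{Step 1: coordinates.} We call the struts and the auxiliary chains \emph{blocks}. We enlarge $z$ by one orthogonal matrix $O_b$ for each block $b$. For the strut $S_\iota$ we require $O_be_1=\theta_1$ and $O_be_2=\theta_\iota$. For a chain we require $O_be_1$ to be the direction of its image under $\Theta_z$. The new variables range over compact fibres, so Lemma \ref{wedge} remains valid.

Let $p$, $Y$ be the linkage and the space of Lemma \ref{strut}, and let $y_\ell$ be given by Lemma \ref{link}(i). We put the peaks of the strut $b$ at
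$$X/\e+O_b(\ell p+y_\ell+y_b),\qquad y_b\in Y_b:=Y.$$
All the struts have the same pins. Then, in order of generation, we put the interior peaks of each auxiliary chain $b$ at equal spacing between its two ends, and we displace them by $O_by_b$. Here $y_b$ lies in the space $Y_b$ of all displacements of a straight chain.

This defines a $C^1$ map $(z,y)\mapsto\bxi$. For bounded $y$ and small $\e$ it is a submersion. Indeed, $X$, $\kappa$ and $\theta_1$ move the two pins freely. The vector $\theta_\iota$ supplies the $N-2$ directions missing from $Y$. The $y_b$ then move the remaining peaks freely, one block after another. So it suffices to find a critical point of $M_\e$ as a function of $(z,y)$.

Split $Y_b=Y_b^+\oplus Y_b^-$ by Lemma \ref{link}(ii). Reversing the stresses of a strut changes $E$ into $-E$ and exchanges $Y^+$ and $Y^-$. Put $y_b=r_b\tilde y_b$, where
$$r_b=e^{-0.7\eta\ell}\ \hbox{ for struts},\qquad r_b=\e^2\ \hbox{ for auxiliary chains}.$$
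Let $B^\pm$ be the unit balls of the orthogonal sums $\bigoplus_bY_b^\pm$, and let $\Phi(z,\tilde y)=M_\e(\bxi)$.

On $K\times B$, each $\xi_i$ is within $O(1)$ of the image of the corresponding model peak under $\Theta_z/\e$. Hence, up to $O(1)$:
\begin{itemize}
\item the links of a strut have length $\ell_b=\ell$, and $m=\ell$;
\item the links of a chain of generation $g$ have length $\ell_b$, where $|\ell_b/\ell-1-g\eta|\le0.2\eta$;
\item all other distances between peaks are at least $(1+\eta_0)\ell$;
\item $2d_*\ge(1+0.9\eta)\ell$, and $d_i\ge4\ell$ for the auxiliary peaks.
\end{itemize}
So $\bxi\in\Lambda_\mu$ with $\mu=\rho_0/2$. Let $E_b$ be the part of $\mathcal I$ coming from the links of $b$. It is the energy of the corresponding linkage. By \eqref{eta}, the other terms of $\mathcal I$ and their derivatives, as well as $e^{-(1+\sigma/2)m}$, are
\begin{equation}\label{negl}
\tO\big(e^{-(1+(3N+1)\eta)\ell}\big).
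\end{equation}

\emph{Step 2: condition (i) of Lemma \ref{top}.} A change of $y_b$ moves only the free peaks of $b$ and auxiliary peaks of higher generation. It affects no links other than those of $b$ and of chains of higher generation. If $b$ has generation $g\ge0$, then \eqref{gr} and \eqref{negl} give
$$\partial_{y_b}M_\e-\partial_{y_b}E_b\lesssim e^{-(1+(g+0.8)\eta)\ell}\lesssim\Psi(\ell_b)\,r_b\,e^{-0.1\eta\ell}.$$
At $y_b=0$ the block satisfies \eqref{crit}. For a strut this is the definition of $y_\ell$. For a chain it holds because the peaks are equally spaced. Lemma \ref{link}(ii) therefore yields
$$\frac{\partial_{\tilde y_b}\Phi[\tilde y_b^+-\tilde y_b^-]}{\Psi(\ell_b)r_b^2}\ge c\,\e|\tilde y_b|^2-\tO(e^{-0.1\eta\ell}).$$
Take $v_b=(\tilde y_b^--\tilde y_b^+)/(\Psi(\ell_b)r_b^2)$ and sum over $b$. For small $\e$ we get $\partial_{\tilde y}\Phi[v]<0$ on $K\times\partial B$. The other two inequalities in (i) are clear from the definition of $v$.

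\emph{Step 3: condition (ii) of Lemma \ref{top}.} At $y_b=0$, the energy of $S_\iota$ is exactly $\sgn(\iota)E(\ell p+y_\ell)$. These terms cancel in pairs, for every $z$. By Lemma \ref{link}(ii), on $K\times B$,
$$\sum_{\rm struts}E_b\lesssim e^{-(1+1.4\eta)\ell}.$$
The chains of generation $g\ge2$ contribute $\tO(e^{-(1+1.8\eta)\ell})$. The energies of the springs are positive, because their signs alternate, and $W$ is positive. Moreover $\varphi(z)/\e\le(1+1.2\eta)\ell$. By \eqref{en} and \eqref{negl}, the springs and $W$ dominate. Thus $\Phi>0$ and
$$e^{-\varphi(z)/\e}\lesssim\Phi(z,\tilde y)\lesssim e^{-\varphi(z)/\e}\qquad\hbox{on }K\times B.$$
Condition (ii) now follows from Lemma \ref{wedge}(iii), for small $\e$.

Lemma \ref{top} gives a critical point of $\Phi$, hence a critical point $\bxi\in\Lambda_\mu$ of $M_\e$. By Proposition \ref{red}, we obtain a solution satisfying \eqref{profile} with $P_i^\e=\e\xi_i$ and with an exponentially small remainder.\qed

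\section{An obstruction in convex domains}

Let $\Omega$ be convex, and take the origin at the centre of an inscribed ball of radius $r_\Omega$. The outer normal then satisfies $y\cdot\nu(y)\ge r_\Omega$ on $\partial\Omega$. Consider an $(h,k)$-peak family. Along a subsequence, $P_i^\e\to P_i$, where the $P_i$ are distinct points of $\Omega$.

Given vectors $X_1,\dots,X_{h+k}\in\R^N$, not all equal, let
$$r=\min\{|P_i-P_j|:X_i\ne X_j\}.$$
We call a pair $\{i,j\}$ \emph{critical} if $X_i\ne X_j$ and $|P_i-P_j|=r$.

\begin{lemma}\label{bal}
Suppose that $(X_i-X_j)\cdot(P_i-P_j)>0$ for every critical pair. Suppose also that, for each $i$, either $X_i=0$ or $|X_i-P_i|+r\le r_\Omega$. Then some critical pair has $s_i\ne s_j$.
\end{lemma}

\begin{proof}
Assume that $s_i=s_j$ for all critical pairs. Let $u(x)=v_\e(\e x)$ and $\xi_i=P_i^\e/\e$, and use the notation of Section 2.

\emph{Step 1: asymptotics.} Fix $\vartheta\in(0,1)$. Outside balls of a fixed radius around the $\xi_i$ we have $|f(u)|\le(1-\vartheta^2)|u|$. Comparison with $\sum e^{-\vartheta|x-\xi_i|}$ and elliptic estimates give
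\begin{equation}\label{dec}
|u|+|\nabla u|\le C_\vartheta e^{-\vartheta D}\quad\hbox{in }\overline{\Omega_\e}.
\end{equation}
Extend $u$ by zero. Then $f(u)-q$ tends to zero uniformly and is $O(e^{-(1+\sigma/2)D})$. So it is $o(1)e^{-(1+\sigma/4)D}$. Convolving with $G$ and $\nabla G$, we see that $G*f(u)-U$ and its gradient are $o(1)\sum w_i$. The function $\zeta=G*f(u)-u$ satisfies the hypotheses of Lemma \ref{barrier}.

Let $\bar P$ be the midpoint of a critical pair $\{i,j\}$. Every other $P_a$ has $|P_a-\bar P|>r/2$. Otherwise it would be at distance less than $r$ from both $P_i$ and $P_j$, which would give $X_i=X_a=X_j$. Since $[P_i,P_j]\subset\Omega$, it follows that $|\bar P-y|+|y-P_a|>r/2$ for all $y\in\partial\Omega$ and all $a$. Hence, for a small fixed $\delta>0$,
\begin{equation}\label{mid}
|u-s_i(w_i+w_j)|+|\nabla(u-s_i(w_i+w_j))|=o(w_i+w_j)\quad\hbox{in }B(\bar P/\e,\delta/\e).
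\end{equation}

\emph{Step 2: the balance of forces.} The tensor
$$\mathcal T=\Big(\frac{|\nabla u|^2+u^2}2-F(u)\Big){\rm Id}-\nabla u\otimes\nabla u$$
is divergence free in $\Omega_\e$, and $\mathcal T\nu=-\frac12|\nabla u|^2\nu$ on $\partial\Omega_\e$. Let $\mathcal V_i=\{x:|x-\xi_i|=D(x)\}$ and $n_{ij}=(\xi_j-\xi_i)/|\xi_j-\xi_i|$. Apply the divergence theorem to $\mathcal TX_i$ in $\mathcal V_i\cap\Omega_\e$ and sum over $i$:
\begin{equation}\label{poh}
\sum_{i<j}\int_{\mathcal V_i\cap\mathcal V_j\cap\Omega_\e}\mathcal Tn_{ij}\cdot(X_i-X_j)=\frac12\sum_i\int_{\mathcal V_i\cap\partial\Omega_\e}|\nabla u|^2X_i\cdot\nu.
\end{equation}

Consider the face of a critical pair, inside the ball of \eqref{mid}. There $w_i=w_j$, $u=(2+o(1))s_iw_i$ and $\nabla u\cdot n_{ij}=o(w_i)$. Thus
$$\mathcal Tn_{ij}\cdot(X_i-X_j)\le-c\,w_i^2,$$
and each such piece contributes at most $-e^{-(r+o(1))/\e}$. On the rest of the faces with $X_i\ne X_j$ we have $D\ge(\frac r2+c)/\e$. By \eqref{dec}, with $\vartheta$ close to $1$, these contribute $O(e^{-(r+c)/\e})$.

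The second hypothesis gives $X_i\cdot\nu(y)\ge0$ for $y\in\partial\Omega$ with $|y-P_i|\le r$. So, by \eqref{dec}, the right-hand side of \eqref{poh} is at least $-Ce^{-3r/(2\e)}$. This is a contradiction for small $\e$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Since $f$ is odd, we may assume $k\le h$. Let $\rho_*=r_\Omega/(10Nk)$, and let $\rho$ range over the numbers $2^{-j}\rho_*$, $j\ge0$. A \emph{$\rho$-cluster} is a connected component of the graph which joins two of the $P_i$ when their distance is at most $\rho$. The \emph{children} of a $\rho$-cluster $S$ are the $\frac\rho2$-clusters contained in it. We denote by $S^-$ the set of its negative peaks, and by $\pi_a$ the $a$-th coordinate. Constants $C$ depend only on $N$.

\emph{Step 1: if $S$ has at least two points, then $S^-\ne\emptyset$, and for each $a$ the convex hull of $\pi_a(S)$ is contained in $I_a:=\pi_a(S^-)+[-\rho,\rho]$.}

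Let $\Xi_a(t)=\int_0^t{\bf 1}_{\R\setminus I_a}$ and $\Xi(x)=(\Xi_1(x_1),\dots,\Xi_N(x_N))$. Put $X_i=\Xi(P_i)$ for $P_i\in S$, and $X_i=0$ otherwise. Suppose that $\Xi$ is not constant on $S$. Then $r\le\rho$, and the critical pairs lie in $S$. The map $\Xi$ is constant within distance $\rho$ of each point of $S^-$, so both peaks of a critical pair are positive. Each $\Xi_a$ is nondecreasing, and $|\Xi(x)-x|\le2Nk\rho$. So the hypotheses of Lemma \ref{bal} hold but its conclusion fails. Hence $\Xi$ is constant on $S$, which gives the claim.

\emph{Step 2: a bound summed over all scales.} For a $\rho$-cluster with $S^-\ne\emptyset$, put
$$\lambda(S,\rho)=\rho^{-1}\sum_a\diam\pi_a(S^-).$$
By Step 1, the gaps in $\pi_a(S^-)$ have length at most $2\rho$, and
\begin{equation}\label{diam}
\diam S\le(\lambda(S,\rho)+2N)\rho.
\end{equation}
Let $S_1,\dots,S_\nu$ be the children of $S$ which contain a negative peak. The convex hull of $\pi_a(S^-)$ consists of the hulls of the $\pi_a(S_i^-)$ and at most $\nu-1$ gaps. Hence
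$$\lambda(S,\rho)\le\frac12\sum_i\lambda(S_i,\rho/2)+2N(\nu-1).$$
Sum over all such $(S,\rho)$. Only finitely many terms are nonzero, and the numbers $\nu-1$ add up to at most $k-1$. We obtain
\begin{equation}\label{sum}
\sum_{(S,\rho)}\lambda(S,\rho)\le4Nk.
\end{equation}

\emph{Step 3: at most $Ck$ pairs $(S,\rho)$ have at least two children and satisfy $\lambda(S,\rho)<1/10$.}

For such a pair, $\diam S>\rho/2$ and $\diam S^-<\rho/10$. Fix $P'\in S^-$, and let $P$ be a point of $S$ farthest from $P'$. Then $|P-P'|>\rho/4$, so $P$ is positive. Take $X_i=P$ at the peak $P$, $X_i=P'$ at the other peaks of $S$, and $X_i=0$ outside $S$.

The critical pairs consist of $P$ and one of its nearest neighbours $P''$, which lies in $S$. We have $(P-P')\cdot(P-P'')>0$, because $|P''-P'|\le|P-P'|$ and $P''\ne P$. By \eqref{diam}, Lemma \ref{bal} applies. So $P$ has a negative nearest neighbour $P''$, and $\rho/8<|P-P''|\le\rho$.

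The pair $(P,P'')$ leaves at most three choices for $\rho$, and $(P,\rho)$ determines $S$. A given $P''$ is a nearest neighbour of at most $C$ peaks, since it sees any two of them under an angle of at least $\pi/3$. The claim follows.

\emph{Step 4: the count.} By \eqref{diam} and a volume comparison, a $\rho$-cluster with at least two children has at most $C(1+\lambda(S,\rho))^N$ of them. Likewise there are at most $C(\diam\Omega/\rho_*)^N$ clusters at the scale $\rho_*$. At small scales the clusters are single points. Therefore, by Step 3 and \eqref{sum},
$$h+k\le C\Big(\frac{\diam\Omega}{\rho_*}\Big)^N+Ck+C\Big(\sum_{(S,\rho)}\lambda(S,\rho)\Big)^N\le C\Big(\frac{\diam\Omega}{r_\Omega}\Big)^Nk^N.$$
This completes the proof.\qed

\end{document}
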